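\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title{Finitely generated semigroups whose algebras\\ satisfy a polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a finitely generated semigroup and let $K$ be a field of any
characteristic. We give a necessary and sufficient condition on $S$ for the
semigroup algebra $K[S]$ to satisfy a polynomial identity. It has the form of the
theorems of Isaacs and Passman on group algebras, with a finite semigroup in place
of the finite factor group. In characteristic zero it says that $S$ has a
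relational morphism to a finite semigroup such that, in the preimage of each
idempotent, at least one of any sufficiently many disjoint transpositions of
neighbouring factors leaves a product unchanged. As a consequence, if $K[S]$
satisfies a polynomial identity in two different characteristics, then it does so
over every field.
\end{abstract}

\section{Introduction}

A semigroup $S$ has the \emph{permutation property}, introduced by Restivo and
Reutenauer in \cite{RR}, if there exists $d\geqslant 2$ such that for all
$s_1,\ldots,s_d\in S$ we have
\[
s_1\cdots s_d=s_{\sigma(1)}\cdots s_{\sigma(d)}
\]
for some permutation $\sigma\neq 1$. If one $\sigma$ serves for all
$s_1,\ldots,s_d$, then $S$ is said to satisfy a \emph{permutation identity}. Every
PI-algebra satisfies a multilinear identity, so $S$ has the permutation property
whenever its semigroup algebra $K[S]$ over a field $K$ is a PI-algebra. The
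converse fails already for groups, see \cite{OP}, and one is left with the problem
of describing the semigroups $S$ for which $K[S]$ is a PI-algebra.

For a group $G$ the answer is classical. In characteristic zero, Isaacs and Passman
\cite{IP} proved that $K[G]$ is a PI-algebra if and only if $G$ has an abelian
subgroup of finite index. In characteristic $p>0$, by Passman's theorem
\cite{Passman}, the condition is that some subgroup of finite index has a finite
$p$-group as its commutator subgroup. The semigroup problem was taken up in the
1970s by Domanov \cite{Dom1,Dom2} and Zel'manov \cite{Zel}. It has been solved for
$0$-simple and for cancellative semigroups, see Chapter~20 in \cite{semalg}, and
the radical of a PI semigroup algebra was described in \cite{radical}. The result
closest to ours is due to Okni\'nski and Putcha \cite{OP}, who showed that the
permutation property is sufficient if $S$ is a semigroup of matrices over a field.
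It is not sufficient for finitely generated semigroups, and to our knowledge no
characterization has been available for this class.

In this paper the problem is solved for all finitely generated semigroups and all
fields. The same answer is false for arbitrary semigroups, and that case is not
settled here.

Two notions are needed to state the result. Let $T$ be a semigroup and $u,v\in T$.
We call $v$ a \emph{rearrangement} of $u$ if $u=t_1\cdots t_k$ and
$v=t_{\sigma(1)}\cdots t_{\sigma(k)}$ for some $k\geqslant 1$, some $t_i\in T$ and
some permutation $\sigma$. For an integer $q\geqslant 1$, we say that $T$ is
\emph{$q$-abelian} if there exists $n$ with the following property.
\begin{itemize}
\item[$(\ast)$] If $v_i$ is a rearrangement of $u_i$ for $i=1,\ldots,n$, then there
is a set $J$ of exactly $q$ indices such that the product $u_1\cdots u_n$ does not
change when $u_j$ is replaced by $v_j$ simultaneously for all $j\in J$.
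\end{itemize}
Clearly $(\ast)$ passes to subsemigroups and to larger values of $n$. Next, a
\emph{finite cover} of a semigroup $S$ is a family $(S_f)_{f\in F}$ of subsets,
indexed by a finite semigroup $F$, such that
\[
S=\bigcup_{f\in F}S_f\qquad\textrm{and}\qquad
S_fS_g\subseteq S_{fg}\ \textrm{ for all } f,g\in F.
\]
The subsets may overlap or be empty, so this is just a relational morphism from $S$
to $F$. The non-empty sets $S_e$ with $e=e^2$ are subsemigroups, which we call the
\emph{components} of the cover. If $S$ has a finite cover with $q$-abelian
components, then $S$ is called \emph{virtually $q$-abelian}.

Throughout, $p$ denotes the characteristic exponent of $K$. Thus $p=\ch K$ if this
is positive, and $p=1$ otherwise. Powers of $p$ include $p^0=1$. Our main result,
Theorem~\ref{main}, says that \emph{for a finitely generated semigroup $S$ the
algebra $K[S]$ satisfies a polynomial identity if and only if $S$ is virtually
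$q$-abelian for a power $q$ of $p$.}

The finite semigroup $F$ comes from the action of $S$ on the irreducible components
of its image in a matrix algebra. The use of such components in connection with the
permutation property goes back to \cite{OP}. The matrix image describes $K[S]$ only
up to a nilpotent ideal, and condition $(\ast)$ expresses the nilpotency in terms
of the semigroup. We rely on two known results. The first one combines the
Razmyslov--Kemer--Braun theorem on the nilpotency of the radical \cite{Braun} with
two older facts: a finitely generated PI-algebra has finitely many minimal primes,
and a prime PI-algebra embeds into matrices over a field. See Chapter~6 in
\cite{Rowen}.

\begin{proposition}\label{RKB}
Let $A$ be a finitely generated PI-algebra with $1$ over $K$. Then there exist an
algebraically closed field $L\supseteq K$ and a homomorphism of $K$-algebras
$\pi:A\longrightarrow M_r(L)$, for some $r\geqslant 1$, whose kernel is nilpotent.
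\end{proposition}

\begin{proposition}[\cite{AMSV}, Proposition 3.4]\label{augmentation}
Let $W$ be a finite semigroup. The augmentation ideal of $K[W]$ is nilpotent if and
only if, for every idempotent $e\in W$, the monoid $eWe$ is a group whose order is
a power of $p$.
\end{proposition}

We write $[m]=\{1,\ldots,m\}$, we denote the symmetric difference of sets by $\sd$,
and $T^1$ stands for $T$ with an identity adjoined.

Section~\ref{abelian} identifies the semigroups that are $q$-abelian for a power
$q$ of $p$ as those whose algebra has a nilpotent commutator ideal. Finite covers
are studied in Section~\ref{covers}. In Section~\ref{identities} we prove the main
theorem and determine how the existence of an identity depends on the field. The
examples in the last section show that all the possible kinds of dependence occur,
and that neither finite generation nor the form of $(\ast)$ can be dispensed with.

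\section{The commutator ideal of $K[T]$}\label{abelian}

In this section $T$ is an arbitrary semigroup. Let $C(T)$ be the ideal of $K[T]$
generated by all commutators. It is spanned by the elements $y(ab-ba)z$ with
$a,b\in T$ and $y,z\in T^1$. Hence it is also spanned by the differences $v-u$,
where $v$ is a rearrangement of $u$.

Suppose that $v_i$ is a rearrangement of $u_i$ for $i\in[m]$. For $J\subseteq[m]$
put $P(J)=w_1\cdots w_m$, where $w_i=v_i$ if $i\in J$ and $w_i=u_i$ otherwise. We
refer to the function $P$ as the \emph{cube} of the pairs $(u_i,v_i)$. Note that
\begin{equation}\label{top}
(v_1-u_1)\cdots(v_m-u_m)=\sum_{J\subseteq[m]}(-1)^{m-|J|}P(J).
\end{equation}
Some of the arguments below are adapted from the theory of Boolean functions. The
first lemma uses a reduction to a polynomial in one variable, as in \cite{NS}.

\begin{lemma}\label{necessary}
Assume that $C(T)^N=0$. If $\ch K=0$, then $T$ is $1$-abelian. If $\ch K>0$, then
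$T$ is $q$-abelian for every power $q\geqslant N$ of $p$.
\end{lemma}

\begin{proof}
Put $h=2N$ in the first case and $h=q$ in the second. Let $P$ be the cube of $m$
pairs $(u_i,v_i)$. For $A\subseteq[m]$ let $D(A)=z_1\cdots z_m$, where
$z_i=v_i-u_i$ if $i\in A$ and $z_i=u_i$ otherwise. Then
$P(J)=\sum_{A\subseteq J}D(A)$, and $D(A)=0$ for $|A|\geqslant N$.

Let $\lambda:K[T]\longrightarrow K$ be the linear map that takes the coefficient of
the element $P(\emptyset)$. Every $\lambda(D(A))$ is a sum of at most $2^N$ terms
equal to $0$ or $\pm1$, so the number of its possible values is bounded in terms of
$N$. Apply Ramsey's theorem successively to the subsets of sizes $1,\ldots,N-1$. If
$m$ is large enough in terms of $N$ and $h$, we get $H\subseteq[m]$ with $|H|=h$
and scalars $c_0=1,c_1,\ldots,c_{N-1}$ such that $\lambda(D(A))=c_{|A|}$ whenever
$A\subseteq H$ and $|A|<N$. Thus
\[
\lambda(P(J))=\sum_{k=0}^{N-1}c_k\binom{|J|}{k}\qquad\textrm{for } J\subseteq H.
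\]
If $\ch K>0$, then $\binom{q}{k}=0$ in $K$ for $0<k<N$. Hence $\lambda(P(H))=1$,
that is, $P(H)=P(\emptyset)$. If $\ch K=0$, then the polynomial
$\sum_k c_k\binom{x}{k}$ has degree less than $N$ and takes only the values $0$ and
$1$ at $x=0,1,\ldots,2N$. So it is constant and equal to $c_0=1$. Hence
$P(\{j\})=P(\emptyset)$ for $j\in H$. In both cases $(\ast)$ holds with $n=m$.
\end{proof}

For the converse we need the following standard halving argument.

\begin{lemma}\label{density}
Let $X$ be a non-empty family of subsets of $[m]$. Assume that for every $J\in X$
and every $H\subseteq[m]$ with $|H|=n$ there is a non-empty $H'\subseteq H$ such
that $J\sd H'\in X$. Then $|X|>2^{m-n}$.
\end{lemma}

\begin{proof}
As long as the family has more than one member, choose an index that belongs to
some but not all members. It splits the family into two non-empty parts, and we
keep a part of at most half the size. After $k$ steps, where $2^k\leqslant|X|$, a
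single set $J$ is left. No other member of $X$ agrees with $J$ on the $k$ chosen
indices. By the assumption, fewer than $n$ indices have not been chosen, so
$k>m-n$.
\end{proof}

The next lemma is the main step. It reduces the nilpotency of $C(T)$ to a question
about a finite semigroup, although $T$ itself need not have any idempotents. The
case $q=q'$ is allowed.

\begin{lemma}\label{sufficient}
Assume that $T$ is both $q$-abelian and $q'$-abelian, and that $\gcd(q,q')$ is a
power of $p$. Then $C(T)$ is nilpotent.
\end{lemma}

\begin{proof}
Choose $n$ such that $(\ast)$ holds for $q$ and for $q'$, and put $c=2^n$.

We first show that every cube $P$, of any number $m$ of pairs, has fewer than $c$
values. Let $J,H\subseteq[m]$ with $|H|=n$. Cut the product $P(J)$ into $n$
consecutive segments, each containing exactly one index from $H$. Switching between
$u_i$ and $v_i$ at this index gives a rearrangement of the segment. So $(\ast)$
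provides $H'\subseteq H$ with $|H'|=q$ and $P(J\sd H')=P(J)$. By
Lemma~\ref{density}, every value of $P$ is taken more than $2^{m-n}$ times, and the
claim follows.

Now fix $m$ pairs $(u_i,v_i)$. We prove that the product (\ref{top}) is zero if $m$
is large enough in terms of $c$. For $0\leqslant i<j\leqslant m$ let
\[
V_{i,j}=\{w_{i+1}\cdots w_j:\ w_k\in\{u_k,v_k\}\textrm{ for all }k\}\subseteq T.
\]
Then $V_{i,j}V_{j,k}=V_{i,k}$, and any two elements of $V_{i,j}$ are rearrangements
of each other. For $i\in[m]$ we have $|V_{0,i}|<c$, so we can choose a bijection
$\beta_i:V_{0,i}\longrightarrow\Omega_i$ onto a subset of $[c]$. If
$1\leqslant i<j\leqslant m$, then every $w\in V_{i,j}$ induces a partial map of
$[c]$ with domain $\Omega_i$ and image in $\Omega_j$, namely
\[
\beta_i(x)\mapsto\beta_j(xw)\qquad\textrm{for } x\in V_{0,i}.
\]
Let $W_{i,j}$ be the set of these maps. We compose maps from left to right. For
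$w\in V_{i,j}$ and $w'\in V_{j,k}$, the element $ww'\in V_{i,k}$ induces the
composition of the maps induced by $w$ and $w'$. In particular
$W_{i,j}W_{j,k}=W_{i,k}$.

The number of sets of partial maps of $[c]$ depends only on $c$. So for large $m$
Ramsey's theorem gives indices $1\leqslant i_0<\cdots<i_{c+1}\leqslant m$ such that
all the sets $W_{i_a,i_b}$, $a<b$, are equal to one set $W$. Then $WW=W$. Comparing
domains, we see that $\Omega_{i_0},\ldots,\Omega_{i_c}$ are equal to one set
$\Omega$. Thus $W$ is a semigroup of transformations of $\Omega$.

Let $e\in W$ be an idempotent and let $g\in eWe$. For $a=1,\ldots,n$ choose
$x_a,y_a\in V_{i_{a-1},i_a}$ that induce $e$ and $g$, respectively. Since $y_a$ is
a rearrangement of $x_a$, the product $x_1\cdots x_n$ does not change when suitable
$q$ factors $x_a$ are replaced by $y_a$. Passing to the induced maps, we get
$g^q=e$. In the same way $g^{q'}=e$. Hence $eWe$ is a finite group of exponent
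dividing $\gcd(q,q')$. By Proposition~\ref{augmentation}, the augmentation ideal
$\omega$ of $K[W]$ is nilpotent. The right $K[W]$-module $K\Omega$ with basis
$\Omega$ has dimension less than $c$, so $(K\Omega)\omega^c=0$.

For $a=1,\ldots,c$ let $\delta_a$ be the product, in increasing order of $k$, of
the differences $v_k-u_k$ with $i_{a-1}<k\leqslant i_a$. This is a linear
combination of elements of $V_{i_{a-1},i_a}$ whose coefficients add up to zero.
Identify the linear spans $KV_{0,i_a}$, $0\leqslant a\leqslant c$, with $K\Omega$
by means of $\beta_{i_a}$. Then right multiplication by $\delta_a$, as a map
$KV_{0,i_{a-1}}\longrightarrow KV_{0,i_a}$, is the action of an element of
$\omega$. Therefore $(KV_{0,i_0})\delta_1\cdots\delta_c=0$. The product of the
first $i_0$ differences lies in $KV_{0,i_0}$, so (\ref{top}) vanishes. This means
that $C(T)^m=0$.
\end{proof}

We collect the consequences. Part 3) shows that for $q=1$ it is enough to test
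transpositions of neighbouring factors. Its proof follows Simon's argument on the
sensitivity of Boolean functions \cite{Simon}.

\begin{proposition}\label{commutator}
Let $T$ be a semigroup.
\begin{enumerate}
\item[1)] $C(T)$ is nilpotent if and only if $T$ is $q$-abelian for a power $q$
of $p$.
\item[2)] If $T$ is $q$-abelian and $q'$-abelian for coprime $q,q'$, then $T$ is
$1$-abelian.
\item[3)] $T$ is $1$-abelian if and only if there exists $n$ such that every
product
\[
y_0\,a_1b_1\,y_1\,a_2b_2\,y_2\cdots a_nb_n\,y_n,\qquad a_i,b_i\in T,\ y_i\in T^1,
\]
is left unchanged by interchanging $a_i$ and $b_i$, for at least one $i\in[n]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part 1) follows from Lemmas~\ref{necessary} and~\ref{sufficient}. So does part 2),
if we take $K=\mathbb{Q}$.

The condition in 3) is a special case of $(\ast)$ with $q=1$. Conversely, assume
that it holds, and take $K=\mathbb{Q}$ and $m=n4^n$. By Lemma~\ref{necessary} it is
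enough to prove that $C(T)^m=0$. So let $P$ be the cube of $m$ pairs of the form
$(yabz,ybaz)$. Call an index $i$ \emph{sensitive} at $J$ if
$P(J\sd\{i\})\neq P(J)$. By the assumption, fewer than $n$ indices are sensitive at
any given $J$.

Suppose that $i$ is sensitive at $J_0$, and let
\[
X=\{J\subseteq[m]:\ P(J)=P(J_0),\ P(J\sd\{i\})=P(J_0\sd\{i\})\}.
\]
If $J\in X$, then among any $2n$ indices there is an index $k$ that is sensitive
neither at $J$ nor at $J\sd\{i\}$. For this $k$ we have $J\sd\{k\}\in X$. By
Lemma~\ref{density}, $|X|>2^{m-2n}$, and $i$ is sensitive at every member of $X$.

If every index were sensitive somewhere, there would be more than
$m2^{m-2n}=n2^m$ pairs $(i,J)$ with $i$ sensitive at $J$, which is impossible.
Hence some index is nowhere sensitive, and the terms on the right side of
(\ref{top}) cancel in pairs.
\end{proof}

\section{Finite covers}\label{covers}

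We start by passing identities from the components to the whole algebra. This is a
consequence of Kelarev's theorem on algebras graded by finite semigroups
\cite{Kelarev}. For completeness we include a short proof by Latyshev's counting
method \cite{Latyshev}, which was applied to group gradings in \cite{BGR}.

\begin{proposition}\label{graded}
Let $(S_f)_{f\in F}$ be a finite cover of a semigroup $S$. If $K[S_e]$ is a
PI-algebra for every component $S_e$, then $K[S]$ is a PI-algebra.
\end{proposition}

\begin{proof}
There exists $d\geqslant2$ such that for every component $S_e$ the algebra $K[S_e]$
satisfies an identity
\begin{equation}\label{local}
x_1\cdots x_d=\sum_{\sigma\neq1}\alpha_{e,\sigma}x_{\sigma(1)}\cdots x_{\sigma(d)}.
\end{equation}
Choose $R$ such that every colouring of the two-element subsets of an $R$-element
set by $|F|$ colours has a monochromatic subset of size $d+1$. Let $\mathcal{P}_m$
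be the space of multilinear polynomials in $x_1,\ldots,x_m$. For
$\mathbf{f}=(f_1,\ldots,f_m)\in F^m$ with all $S_{f_i}$ non-empty, let
$I_{\mathbf f}$ be the subspace of polynomials vanishing on
$S_{f_1}\times\cdots\times S_{f_m}$.

Consider a monomial $w=x_{\tau(1)}\cdots x_{\tau(m)}$ such that the sequence
$\tau(1),\ldots,\tau(m)$ has a decreasing subsequence of length $R$. Colour each
pair $a<b$ of positions of this subsequence by
$f_{\tau(a)}f_{\tau(a+1)}\cdots f_{\tau(b-1)}\in F$. There are positions
$b_0<\cdots<b_d$ all of whose pairs have the same colour $e$, and $e^2=e$ because
$d\geqslant 2$. Write $w=w'w_1\cdots w_dw''$, where $w_k$ occupies the positions
from $b_{k-1}$ to $b_k-1$. On $S_{f_1}\times\cdots\times S_{f_m}$ every $w_k$ takes
values in $S_e$. By (\ref{local}), modulo $I_{\mathbf f}$ the monomial $w$ is a
linear combination of the monomials $w'w_{\sigma(1)}\cdots w_{\sigma(d)}w''$ with
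$\sigma\neq1$. These are lexicographically smaller than $w$, since the first
letters of $w_1,\ldots,w_d$ have decreasing indices.

It follows that $\mathcal{P}_m/I_{\mathbf f}$ is spanned by the monomials for which
$\tau$ has no decreasing subsequence of length $R$. Such a $\tau$ is a disjoint
union of $R-1$ increasing subsequences, some possibly empty. It is determined once
each position and each value has been assigned to its subsequence, so there are at
most $(R-1)^{2m}$ possibilities. Hence $\bigcap_{\mathbf f}I_{\mathbf f}$ has
codimension at most $|F|^m(R-1)^{2m}$ in $\mathcal{P}_m$, which is less than $m!$
for large $m$. Any non-zero element of this intersection is an identity of $K[S]$.
\end{proof}

The covers that we need are supplied by the Zariski topology.

\begin{proposition}\label{linear}
Let $L$ be an algebraically closed field and let $U\subseteq M_r(L)$ be a semigroup
with the permutation property. Then $U$ has a finite cover such that every
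component satisfies a permutation identity and is triangularizable.
\end{proposition}

\begin{proof}
Let $U'=U\cup\{1\}$, where $1$ is the identity matrix. Then $U'$ has the
permutation property with the same $d$, because a factor equal to $1$ can be
interchanged with a neighbour. With the topology induced by the Zariski topology,
$U'$ is a noetherian space. Let $V_1,\ldots,V_k$ be its irreducible components,
numbered so that $1\in V_1$. Let $F$ be the semigroup of all maps
$[k]\longrightarrow[k]$, written on the right, and put
\[
U_f=\{s\in U:\ V_is\subseteq V_{if}\textrm{ for all } i\in[k]\}
\qquad\textrm{for } f\in F.
\]
Right multiplication by $s\in U$ is continuous. So every $V_is$ is irreducible and
lies in some $V_j$, which shows that $s\in U_f$ for at least one $f$. Clearly
$U_fU_g\subseteq U_{fg}$. Thus $(U_f)_{f\in F}$ is a finite cover of $U$.

Since $1\in V_1$, every $U_f$ is contained in a single irreducible component
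$V=V_j$, where $j$ is the image of the index $1$ under $f$. The product of $d$
copies of $V$ is an irreducible subset of the affine space $M_r(L)^d$. By the
permutation property, it is covered by the finitely many closed sets
\[
Z_\sigma=\{(s_1,\ldots,s_d):\ s_1\cdots s_d=s_{\sigma(1)}\cdots s_{\sigma(d)}\},
\qquad\sigma\neq1,
\]
so it lies in one of them. Hence every component $U_e$ of the cover satisfies a
permutation identity.

This identity is multilinear, so it holds in the $L$-algebra $B$ spanned by $U_e$.
If the $B$-module $L^r$ had a composition factor of dimension $l\geqslant2$, then
by Burnside's theorem $M_l(L)$ would satisfy the same identity. But an algebra with
$1$ that satisfies a permutation identity is commutative: choose two variables
whose order is reversed, and substitute $1$ for all the others. So all composition
factors are one-dimensional, and $U_e$ is triangularizable.
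\end{proof}

Propositions~\ref{graded} and~\ref{linear} together give another proof of the
qualitative part of the theorem of Okni\'nski and Putcha \cite{OP}.

\section{Polynomial identities of $K[S]$}\label{identities}

We can now prove the main result.

\begin{theorem}\label{main}
Let $S$ be a finitely generated semigroup and let $K$ be a field of characteristic
exponent $p$. The following conditions are equivalent.
\begin{enumerate}
\item[1)] $K[S]$ satisfies a polynomial identity.
\item[2)] $S$ has a finite cover such that the commutator ideal of $K[S_e]$ is
nilpotent for every component $S_e$.
\item[3)] $S$ is virtually $q$-abelian for some power $q$ of $p$.
\end{enumerate}
If $\ch K=0$, then they are also equivalent to the following one.
\begin{enumerate}
\item[4)] There exist a finite cover of $S$ and an integer $n$ such that, for every
component $S_e$, every product $y_0a_1b_1y_1\cdots a_nb_ny_n$ with
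$a_i,b_i\in S_e$, $y_i\in S_e^1$ is left unchanged by interchanging $a_i$ and
$b_i$, for at least one $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 1). Then $K[S^1]$ is a finitely generated PI-algebra, since all its
commutators lie in $K[S]$. Let $\pi:K[S^1]\longrightarrow M_r(L)$ be a homomorphism
with nilpotent kernel, as in Proposition~\ref{RKB}. The semigroup $U=\pi(S)$
inherits the permutation property from $S$. Take the cover $(U_f)_{f\in F}$ given
by Proposition~\ref{linear} and put $S_f=S\cap\pi^{-1}(U_f)$. This is a finite
cover of $S$. If $S_e$ is a component, then in a suitable basis $\pi(S_e)$ consists
of upper triangular matrices. So $\pi(C(S_e))$ consists of strictly upper
triangular matrices, and $C(S_e)^r\subseteq\ker\pi$. This proves 2).

Assume 2). There are finitely many components, so for some $N$ we have
$C(S_e)^N=0$ for all of them. Then 3) follows from Lemma~\ref{necessary}.

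Assume 3). By Lemma~\ref{sufficient}, for every component the algebra $K[S_e]$
satisfies an identity $[x_1,x_2]\cdots[x_{2N-1},x_{2N}]=0$. So 1) follows from
Proposition~\ref{graded}.

If $\ch K=0$, then $q=1$, and 3) is equivalent to 4) by part 3) of
Proposition~\ref{commutator}.
\end{proof}

Finite generation was used only through Proposition~\ref{RKB}. In particular, each
of the conditions 2), 3) and 4) implies 1) for an arbitrary semigroup.

Let us check that for a group $G$ condition 2) is the classical one. Given a finite
cover of $G$, we may discard all $f$ with $G_f=\emptyset$. Choose an idempotent $e$
in the minimal ideal of $F$, so that $H=eFe$ is a finite group. For $a\in G_e$ we
have $G=aGa=\bigcup_{h\in H}G_h$. If $s\in G_e$ and $s^{-1}\in G_h$ with $h\in H$,
then $s^{-1}=s^{|H|-1}(s^{-1})^{|H|}\in G_e$. So $G_e$ is a subgroup, and it has
finite index because $G_hG_{h^{-1}}\subseteq G_e$. Conversely, the cosets of a
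normal subgroup of finite index form a finite cover. Finally, it is well known that
the commutator ideal of a group algebra is nilpotent exactly when the commutator
subgroup is finite of order a power of $p$.

Theorem~\ref{main} allows us to compare different fields.

\begin{corollary}\label{trichotomy}
For a finitely generated semigroup $S$ exactly one of the following holds.
\begin{enumerate}
\item[1)] $K[S]$ is a PI-algebra for every field $K$.
\item[2)] There is a prime $\ell$ such that $K[S]$ is a PI-algebra if and only if
$\ch K=\ell$.
\item[3)] $K[S]$ is not a PI-algebra for any field $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition 3) of Theorem~\ref{main} depends only on $\ch K$. It holds for all fields
if $S$ is virtually $1$-abelian, in particular if it holds in characteristic zero.
Suppose that it holds in two different positive characteristics. Then $S$ has a
finite cover $(S_f)_{f\in F}$ with $q$-abelian components and a finite cover
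$(S'_g)_{g\in F'}$ with $q'$-abelian components, where $q$ and $q'$ are coprime.
The sets $S_f\cap S'_g$ form a finite cover indexed by $F\times F'$, and its
components are both $q$-abelian and $q'$-abelian. By part 2) of
Proposition~\ref{commutator}, $S$ is virtually $1$-abelian.
\end{proof}

\section{Examples}\label{examples}

Commutative semigroups and non-commutative free semigroups realize cases 1) and 3)
of Corollary~\ref{trichotomy}. We now show that case 2) occurs for every prime. The
mechanism, a sandwich matrix of infinite rank, is the one known from \cite{Dom1}
and Chapter~20 in \cite{semalg}.

Fix $k\geqslant2$ and let $\mathbb{N}=\{0,1,2,\ldots\}$. Put $\varepsilon(t)=1$ if
$t$ is a power of $2$, and $\varepsilon(t)=0$ for all other $t\in\mathbb{N}$. Let
$R=\mathbb{N}\times\mathbb{Z}/k\mathbb{Z}\times\mathbb{N}$, and let $S^{(k)}$ be
the disjoint union of $R$ and the infinite cyclic semigroup $\langle x\rangle$,
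with multiplication
\begin{gather*}
(a,g,b)(a',g',b')=(a,\ g+g'+\varepsilon(b+a'),\ b'),\\
x^j(a,g,b)=(a+j,g,b),\qquad (a,g,b)x^j=(a,g,b+j).
\end{gather*}
This is a semigroup, generated by $x$ and $(0,1,0)$.

\begin{proposition}\label{example1}
The semigroup $S^{(k)}$ is virtually $k$-abelian. The algebra $K[S^{(k)}]$
satisfies a polynomial identity if and only if $k$ is a power of $p$.
\end{proposition}

\begin{proof}
The sets $\langle x\rangle$ and $R$ form a cover indexed by the two-element
semilattice, and $\langle x\rangle$ is commutative. Let $u_i,v_i\in R$ for
$i\in[n]$, where $n=2k^2+1$. For an even $j$, replacing $u_j$ by $v_j$ keeps the
outer coordinates of $u_1\cdots u_n$ and adds some $g_j\in\mathbb{Z}/k\mathbb{Z}$
to the middle one. For a set of even indices these contributions add up. Some $k$
of the $k^2$ even indices have the same $g_j$, so $R$ is $k$-abelian. This proves
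the first assertion and, by Theorem~\ref{main}, the sufficiency in the second.

Suppose that $k$ is not a power of $p$, and that $K[S^{(k)}]$ satisfies an identity
$\sum_\sigma\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(d)}=0$ with $\alpha_1=1$.
Extending $K$, we may assume that it contains $\zeta\neq1$ with $\zeta^k=1$. Choose
$N$ with $2^N>d$. For $E\subseteq[d-1]$ define $r_i=(a_i,0,b_i)$, $i\in[d]$, by
\[
a_i=2^N-i,\qquad
b_i=\begin{cases}2^N+i+1&\textrm{if } i\in E,\\ 2^N&\textrm{otherwise.}\end{cases}
\]
Then $b_i+a_j$ lies strictly between $2^N$ and $2^{N+2}$, so it is a power of $2$
exactly when $i\in E$ and $j=i+1$. Let $E_\sigma$ be the set of those $i\in[d-1]$
that are directly followed by $i+1$ in the sequence $\sigma(1),\ldots,\sigma(d)$.
Substitute $x_i=r_i$ in the identity and apply the linear map
$(a,g,b)\mapsto\zeta^g$. This gives
$\sum_\sigma\alpha_\sigma\zeta^{|E\cap E_\sigma|}=0$. Now multiply by $(-1)^{|E|}$
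and sum over all $E$. The contribution of $\sigma$ vanishes unless
$E_\sigma=[d-1]$, that is, unless $\sigma=1$. Hence $(1-\zeta)^{d-1}=0$, a
contradiction.
\end{proof}

Every virtually $q$-abelian semigroup has the permutation property. Indeed, by
Ramsey's theorem a long enough sequence of elements has $2n$ consecutive segments
whose products $t_1,\ldots,t_{2n}$ lie in one component, and $(\ast)$ applies to
the pairs $(t_{2i-1}t_{2i},\,t_{2i}t_{2i-1})$. So $S^{(6)}$ has two generators and
the permutation property, while $K[S^{(6)}]$ is never a PI-algebra.

In view of the group case and of Proposition~\ref{linear}, one might expect that in
characteristic zero the components can be chosen commutative, or at least
satisfying permutation identities. This is not so.

\begin{proposition}\label{example2}
There exists a $1$-abelian semigroup $S$ with two generators such that every finite
cover of $S$ has a component satisfying no permutation identity. In particular,
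$K[S]$ is a PI-algebra for every field $K$, but $S$ is not a homomorphic image of a
linear semigroup with the permutation property.
\end{proposition}

\begin{proof}
For a non-empty word $w$ in the letters $x,y$, let $t(w)$ and $t'(w)$ be the
numbers of occurrences of $x$ and of $y$. Let $\alpha(w)$, $\beta(w)$ and $l(w)$ be
the greatest lengths of a prefix, a suffix and a factor of $w$ that are powers of
$x$. Put $\mu(w)=\max\{0,2l(w)-t(w)\}$. Then
\[
\mu(uv)=\max\{0,\ \mu(u)-t(v),\ \mu(v)-t(u),\ 2\beta(u)+2\alpha(v)-t(uv)\}.
\]
It follows that equality of the five numbers $t,t',\alpha,\beta,\mu$ is a
congruence on the free semigroup. Let $S$ be the factor semigroup.

We verify the condition in part 3) of Proposition~\ref{commutator} with $n=5$. Let
$w$ be a word with five disjoint factors $a_1b_1,\ldots,a_5b_5$, in this order. If
some $a_ib_i$ involves only one letter, then interchanging $a_i$ and $b_i$ does not
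change $w$. So assume that all five factors involve both letters. Then the
interchanges with $i=2$ and with $i=4$ both preserve $t,t',\alpha,\beta$.

Let $Q$ be the maximal run of letters $x$ that contains the
$\lceil t(w)/2\rceil$-th occurrence of $x$. Any run of length greater than $t(w)/2$
contains this occurrence, so $\mu(w)=\max\{0,2|Q|-t(w)\}$. Fix a letter $y$ in
$a_3b_3$. If $Q$ lies to the right of it, take $i=2$, and otherwise take $i=4$.
After the interchange, $Q$ is still the maximal run containing the
$\lceil t(w)/2\rceil$-th occurrence of $x$. So $\mu$ is preserved as well, and $S$
is $1$-abelian.

Let $(S_f)_{f\in F}$ be a finite cover. There is a homomorphism $h$ from the free
semigroup to $F$ with $x\in S_{h(x)}$ and $y\in S_{h(y)}$, and then every word $w$
represents an element of $S_{h(w)}$. Choose $k$ such that $f^k$ is idempotent for
all $f\in F$. Put $z=(x^kyx^k)^k$ and $e=h(z)$. For every multiple $N$ of $k$, the
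words $z$, $zx^N$ and $x^Nz$ represent elements of the component $S_e$.

Let $\sigma\neq1$ be a permutation of $[d]$. Some $i<d$ is not directly followed by
$i+1$ in $\sigma(1),\ldots,\sigma(d)$. Put $w_i=zx^N$, $w_{i+1}=x^Nz$ and $w_j=z$
for the other $j$. Both words $w=w_1\cdots w_d$ and
$w'=w_{\sigma(1)}\cdots w_{\sigma(d)}$ contain $2N+c$ letters $x$, where
$c=d\,t(z)$. We have $l(w)\geqslant2N$. In $w'$ the two added factors $x^N$ are
separated by a letter $y$, so $l(w')\leqslant N+c$. For $N>c$ we get
\[
\mu(w)\geqslant2N-c>c\geqslant\mu(w').
\]
Hence $S_e$ satisfies no permutation identity.

The last assertion follows from Theorem~\ref{main} and Proposition~\ref{linear},
because a surjective homomorphism maps a finite cover onto a finite cover.
\end{proof}

Finally, the theorem does not extend as it stands to all semigroups, in contrast to
the case of groups.

\begin{proposition}\label{example3}
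There exists a semigroup $S$ such that $K[S]$ is a PI-algebra for every field $K$,
but $S$ is not virtually $q$-abelian for any $q$.
\end{proposition}

\begin{proof}
Let $A$ be an infinite elementary abelian $2$-group and let $X$ be the set of all
homomorphisms from $A$ to the group of $2\times2$ permutation matrices. Embed $A$
into $\prod_{\chi\in X}M_2(\mathbb{Z})$ by $a\mapsto(\chi(a))_\chi$. Let
$e^\chi_{ij}$ have the matrix unit $e_{ij}$ in coordinate $\chi$ and zeros
elsewhere. Let $B$ consist of all $e_{ij}^\chi$ and the zero element $\theta$. Then
$S=A\cup B$ is a multiplicative semigroup. The ideal chain
$0\subseteq K\theta\subseteq K[B]\subseteq K[S]$ has the factors $K$,
$\bigoplus_\chi M_2(K)$ and $K[A]$, so $K[S]$ is a PI-algebra.

In any finite cover of $S$, some $S_g$ contains two different elements $a,b\in A$.
Choose $\chi$ with $\chi(a)\neq\chi(b)$, and $f$ with $e_{11}^\chi\in S_f$.
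Multiplying $e_{11}^\chi$ by $a$ or $b$ on either side, we see that $S_{gfg}$
contains all four elements $e_{ij}^\chi$. The same is then true of the component
$S_e$, where $e$ is the idempotent power of $gfg$. In $S_e$ the element
$e_{22}^\chi=e_{21}^\chi e_{12}^\chi$ is a rearrangement of
$e_{11}^\chi=e_{12}^\chi e_{21}^\chi$. But the product
$e_{11}^\chi\cdots e_{11}^\chi$ changes whenever a non-empty set of its factors is
replaced by $e_{22}^\chi$. So $S_e$ is not $q$-abelian for any $q$.
\end{proof}

We do not know whether Corollary~\ref{trichotomy} holds for semigroups that are not
finitely generated.

\end{document}
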